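\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\se}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\wK}{\mathrm{wK4}}
\newcommand{\wKT}{\mathrm{wK4T}_0}
\newcommand{\EXPS}{\mathrm{ExpSpace}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\Up}[1]{{\Uparrow}#1}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\clA}{\mathcal{A}}
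\newcommand{\clF}{\mathcal{F}}
\newcommand{\clH}{\mathcal{H}}

\title{Interpolant existence problems on sums of clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal logic $\wK$ of weakly transitive frames, which is the logic of the derived-set operator on topological spaces, lacks the Craig interpolation property. The problem whether a given implication has an interpolant in $\wK$ was known to be $\mathrm{coNExpTime}$-hard and to lie in $\mathrm{coN3ExpTime}$ \cite{KWZ}. We show that it is $\EXPS$-complete, and that an interpolant, if there is one, can be constructed in doubly exponential time. The same holds for the logic of $T_0$-spaces. The upper bounds are obtained by decomposing exponentially many bisimilar models into sums of clusters simultaneously.
\end{abstract}

\section{Introduction}

In a logic with the Craig interpolation property, an implication has an interpolant exactly when it is valid. Without this property, the existence of an interpolant is a separate algorithmic problem. It has been studied, for example, for the guarded and two-variable fragments \cite{JW} and for modal and description logics with nominals \cite{AJMOW}. In this paper we approach it by the composition method.

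A frame $(W,R)$ is \emph{weakly transitive} if $xRyRz$ implies $xRz$ or $x=z$. The logic $\wK$ of these frames is the logic of all topological spaces, with $\Di$ read as the derived-set operator \cite{Esakia}. Unlike its neighbours $\mathrm{K4}$ and $\mathrm{S4}$, it does not have Craig interpolation \cite{KM}. Kurucz, Wolter and Zakharyaschev \cite{KWZ} proved that the absence of an interpolant in $\wK$ is always witnessed by two bisimilar models of triply exponential size. This places the interpolant existence problem in $\mathrm{coN3ExpTime}$. They also proved that the problem is $\mathrm{coNExpTime}$-hard. To our knowledge, neither bound has been improved since.

We close this gap: the problem is $\EXPS$-complete. In addition, if an interpolant exists, then one can be computed in doubly exponential time. If none exists, then there are witnessing models of doubly exponential size, and this size can be necessary. All of this also holds for the logic $\wKT$ of $T_0$-spaces.

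The starting point is Shapirovsky's proof that $\wK$ is in $\mathrm{PSpace}$ \cite{Sums}, which builds on \cite{Sums18}. A finite weakly transitive frame is a sum of clusters over a partial order. The rest of a model influences a summand only through a \emph{condition}, the set of subformulas that are true somewhere above it. Hence satisfiability can be decided by a recursion on conditions, whose depth is small because witnesses can be chosen maximal. We run this recursion for a whole family of conditions, which have to be realized in mutually bisimilar models. At each step one condition is replaced by proper subsets of itself, and each of the others by a single subset. The family may grow, but the recursion has only exponential depth. To extract an interpolant, we show that formulas in the common variables describe a summand closely enough for the recursion to proceed.

Several further ingredients have earlier sources. The use of maximal points goes back to Fine \cite{Fine}. The distinction between the maximal and non-maximal clusters over a given bisimulation type is central in \cite{KWZ}, and so is the use of an irreflexive point to pin down a cluster. Families of types to be realized at bisimilar points, and lower bounds that force exponentially many points to be bisimilar, appear in \cite{JW,AJMOW}. Interpolants for hybrid logics are constructed from an elimination procedure in \cite{JKW}. Our lower bound uses Ladner's encoding of quantifier trees \cite{Ladner}.

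Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:sums} develops the tools for bisimilar sums; its main statement is Lemma~\ref{lem:descr}. Section~\ref{sec:compl} contains the main results: the upper bounds (Theorem~\ref{thm:upper}) and the lower bound (Theorem~\ref{thm:hard}). Section~\ref{sec:var} treats explicit definitions and deductive interpolants, and Section~\ref{sec:concl} lists some remaining questions.

\section{Syntactic and semantic preliminaries}\label{sec:prel}

Formulas are built from variables using $\bot$, $\imp$ and $\Di$. The other connectives are abbreviations, and we put $\Di^+\alpha=\alpha\vee\Di\alpha$ and $\Box^+\alpha=\neg\Di^+\neg\alpha$. The length of a formula is its number of symbols. For a statement $P$, we write $\alpha^{P}$ for $\alpha$ if $P$ holds, and for $\neg\alpha$ otherwise.

Let $\rho$ be a finite set of variables. A \emph{$\rho$-formula} is a formula with variables in $\rho$. A \emph{$\rho$-interpolant} for $\vf\imp\psi$ in a normal logic $L$ is a $\rho$-formula $\iota$ such that $\vf\imp\iota$ and $\iota\imp\psi$ belong to $L$. If $\rho$ consists of the common variables of $\vf$ and $\psi$, we speak of an \emph{interpolant}. The \emph{interpolant existence problem for $L$} is to decide, given $\vf$ and $\psi$, whether $\vf\imp\psi$ has an interpolant in $L$.

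\medskip
It is convenient to allow empty frames and models. In a weakly transitive frame $(W,R)$, the reflexive closure $\leq$ of $R$ is a preorder, and $\Di^+$ is its diamond. We write $x<y$ if $x\leq y$ and $y\not\leq x$; in this case $xRy$. Put
$$\up x=\{y\mid x\leq y\},\qquad \Up x=\{y\mid x<y\},\qquad C_x=\up x\setminus\Up x .$$
An \emph{upset} is an upward closed set of points. We identify it with the corresponding generated submodel. A \emph{cluster} is a non-empty frame, or model, in which any two distinct points are related; its points may be reflexive or irreflexive. Thus $C_x$ is a cluster, and the frame is the sum of the clusters $C_x$ over their partial order in the sense of \cite{Sums}. We need only one special sum: $M+M'$ is the disjoint union of $M$ and $M'$ in which, additionally, every point of $M$ is related to every point of $M'$.

For $1\leq k\leq\omega$, a \emph{$k$-frame} is a finite weakly transitive frame in which every cluster $C_x$ has at most $k$ irreflexive points. Let $L_k$ be the logic of all $k$-frames. We use two known facts:
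\begin{itemize}
\item $L_\omega=\wK$, that is, $\wK$ has the finite model property \cite{Esakia,BEG};
\item $L_1$ is the logic $\wKT$ of all $T_0$-spaces \cite{BEG}.
\end{itemize}
The class of $k$-frames is closed under upsets, finite disjoint unions, and $+$.

A \emph{$\rho$-morphism} is a map between models that satisfies the forth and back conditions of a p-morphism and preserves the truth values of the variables in $\rho$. It need not be onto. Points that are sent to the same point by two $\rho$-morphisms are $\rho$-bisimilar, and $\rho$-bisimilar points satisfy the same $\rho$-formulas. A \emph{$\rho$-witness} for $\vf\imp\psi$ is a pair of models with $\rho$-bisimilar points, the first satisfying $\vf$ and the second $\neg\psi$. If there is such a witness on frames validating $L$, then clearly $\vf\imp\psi$ has no $\rho$-interpolant in $L$.

\section{Sums}\label{sec:sums}

From here to the end of Section~\ref{sub:proof} we fix $k$, formulas $\vf$ and $\psi$, and a set $\rho$ of variables each of which occurs in $\vf$ or in $\psi$. Let $\Sub$ be the set of subformulas of $\vf$ and of $\neg\psi$, and let $n=|\Sub|$. A \emph{model} is a model on a $k$-frame that interprets the variables in $\Sub$; clusters are models in this sense. A \emph{$\rho$-model} is a finite Kripke model that interprets the variables in $\rho$.

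\subsection{Truth under conditions}

A \emph{condition} is a subset of $\Sub$, and a \emph{family} is a set of conditions. For a set $U$ of points of a model, $[U]$ is the condition consisting of the formulas in $\Sub$ that are true at some point of $U$.

\begin{definition}[\cite{Sums18,Sums}]
Let $C$ be a cluster and $\Gamma$ a condition. The relation $C,x\models_\Gamma\chi$ is defined as usual for variables and Boolean connectives, and
$$C,x\models_\Gamma\Di\chi\quad\text{iff}\quad \chi\in\Gamma\ \text{ or }\ C,y\models_\Gamma\chi\text{ for some }y\in C\text{ with }xRy .$$
We put $C\oplus\Gamma=\Gamma\cup\{\chi\in\Sub\mid C,x\models_\Gamma\chi\text{ for some }x\in C\}$.
\end{definition}

The next lemma is a special case of the decomposition lemmas in \cite{Sums18,Sums}.

\begin{lemma}\label{lem:cond}
Let $x$ be a point of a model $M$, and let $\Gamma=[\Up x]$. For $y\in C_x$ and $\chi\in\Sub$, we have $M,y\models\chi$ iff $C_x,y\models_\Gamma\chi$. Hence $[\up x]=C_x\oplus[\Up x]$. In particular, $[C+M']=C\oplus[M']$ for a cluster $C$ and a model $M'$.
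\end{lemma}
\begin{proof}
By induction on $\chi$. The successors of $y$ are its successors in $C_x$ together with all points of $\Up x$.
\end{proof}

\subsection{Bisimilar sums}

A \emph{colour} is a subset of $\rho$. The colour $c(x)$ of a point $x$ is the set of variables in $\rho$ true at $x$. For a colour $b$, put $\hat b=\bigwedge_{p\in\rho}p^{\,p\in b}$.

\begin{definition}
A \emph{pattern} is a pair $D=(B,B^\circ)$ of sets of colours with $B^\circ\se B\neq\emp$. A cluster $C$ \emph{has pattern $D$} if $B$ is the set of colours of its points, and $B^\circ$ is the set of colours $b$ such that $yRz$ for some $y,z\in C$ of colour $b$. A cluster is \emph{light for $D$} if the colours of all its points are in $B^\circ$.
\end{definition}

If $C$ has pattern $(B,B^\circ)$, then for every $x\in C$,
\begin{equation}\label{eq:loop}
c(x)\in B^\circ\quad\text{iff}\quad x\text{ has a successor of colour }c(x)\text{ in }C .
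\end{equation}
Indeed, let $yRz$ with $y,z$ of colour $c(x)$. If one of $y,z$ differs from $x$, then it is a successor of $x$. Otherwise $xRx$. The converse is trivial.

We also regard $D$ as a $\rho$-model. Its points are the colours in $B$, each with its own valuation; distinct points are related; and the reflexive points are those in $B^\circ$. A \emph{cover} of a $\rho$-model $N$ is a model with a $\rho$-morphism onto $N$. The following definition records how covers of $D+N$ can be assembled from covers of $N$.

\begin{definition}\label{def:cl}
For a pattern $D$ and a family $\clS$, let $\Cl(D,\clS)$ be the least family $\clF$ such that:
\begin{itemize}
\item[(C1)] if $\Gamma\in\clS$ and $C$ has pattern $D$, then $C\oplus\Gamma\in\clF$;
\item[(C2)] if $\Delta\in\clF$ and $\Delta'\in\clF\cup\clS$, then $\Delta\cup\Delta'\in\clF$;
\item[(C3)] if $\Delta\in\clF$ and $C$ is light for $D$, then $C\oplus\Delta\in\clF$.
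\end{itemize}
We call $(C,\Gamma)$ a \emph{pair over $(D,\clS)$} if either $C$ has pattern $D$ and $\Gamma\in\clS$, or $C$ is light for $D$ and $\Gamma\in\Cl(D,\clS)$. We say that $(D,\clS)$ \emph{supports} $(b,\chi)$ if $C,x\models_\Gamma\chi$ for some such pair and some $x\in C$ of colour $b$.
\end{definition}

All these notions are monotone in $\clS$. If $(C,\Gamma)$ is a pair over $(D,\clS)$, then $C\oplus\Gamma\in\Cl(D,\clS)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every member of $\Cl(D,\clS)$ includes $C\oplus\Gamma$ for some $\Gamma\in\clS$ and some $C$ of pattern $D$. In particular, if there is a pair over $(D,\clS)$, then $\clS\neq\emp$.
\item The family $\Cl(D,\clS)$ and the support relation (for $\chi\in\Sub$) do not change if only clusters with at most $2^n$ points are used. Both can be computed in space $2^{O(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
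(1) The rules (C2) and (C3) only enlarge conditions already obtained.

(2) If two points of a cluster have the same valuation, merge them into one reflexive point. This is a p-morphism, so by induction on formulas it preserves truth under any condition. It also preserves the pattern, and it does not increase the number of irreflexive points. Hence we may assume that distinct points have distinct valuations. Such clusters can be enumerated in space $2^{O(n)}$, and the closure is reached in at most $2^n$ rounds.
\end{proof}

Put $E=2^{2^n}$.

\begin{lemma}\label{lem:cover}
Let $N$ be a $\rho$-model. Assume that every $\Gamma\in\clS$ is $[M]$ for a cover $M$ of $N$ with at most $t$ points.
\begin{enumerate}
\item Every $\Delta\in\Cl(D,\clS)$ is $[M]$ for a cover $M$ of $D+N$.
\item If $\chi\in\Sub$ and $(D,\clS)$ supports $(b,\chi)$, then in some cover of $D+N$ the formula $\chi$ is true at a point sent to $b$.
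\end{enumerate}
In both cases the cover can be chosen with at most $E(t+2^n)$ points.
\end{lemma}
\begin{proof}
We follow the three rules, computing conditions by Lemma~\ref{lem:cond}.

For (C1), let $M$ be a cover of $N$ and let $C$ have pattern $D$. Sending each point of $C$ to its colour gives a $\rho$-morphism of $C$ onto $D$, by (\ref{eq:loop}). So $C+M$ is a cover of $D+N$.

For (C2), take the disjoint union of the two covers. A $\rho$-morphism onto $N$ is also a $\rho$-morphism into $D+N$, so this is a cover of $D+N$.

For (C3), let $M$ be a cover of $D+N$ and let $C$ be light. Send each $x\in C$ to $c(x)$. This is a reflexive point of $D$, so it is related to all points of $D+N$. Hence the forth condition holds at $x$. The back condition holds because $x$ is related to all of $M$, which is mapped onto $D+N$. So $C+M$ is a cover of $D+N$.

This proves (1). For (2), apply the construction for (C1) or (C3) to the pair that provides the support. Finally, the first round of the closure gives covers with at most $t+2^n$ points. Each of the at most $2^n-1$ further rounds, and the last step in (2), at most doubles this bound.
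\end{proof}

\subsection{Describing summands by formulas}

In general, $\rho$-formulas cannot tell the cluster $C_x$ from the part $\Up x$ above it. The next lemma provides a definable substitute for this decomposition.

For a set $\Sigma$ of $\rho$-formulas and a set $U$ of points, let $\Sigma[U]$ be the set of formulas in $\Sigma$ that are true somewhere in $U$. For a point $x$ and $T\se\Sigma$, put
$$\clS_\Sigma(x,T)=\{[U]\mid U\text{ is an upset},\ U\se\Up x,\ \Sigma[U]=T\}.$$

\begin{lemma}\label{lem:descr}
Let $\Sigma$ be a set of at most $(n+1)2^n$ $\rho$-formulas of length at most $\ell$. There is a set $\Theta(\Sigma)$ of triples $(\delta,D,T)$, where $\delta$ is a $\rho$-formula, $D$ is a pattern and $T\se\Sigma$, with the following properties.
\begin{enumerate}
\item Every point of every model satisfies $\delta$ for some $(\delta,D,T)\in\Theta(\Sigma)$.
\item If $(\delta,D,T)\in\Theta(\Sigma)$ and $x\models\delta$, then $(C_x,[\Up x])$ is a pair over $(D,\clS_\Sigma(x,T))$.
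\item There are at most $2^{2^{O(n)}}$ triples, each $\delta$ has length at most $2^{2^{O(n)}}(\ell+1)$, and $\Theta(\Sigma)$ can be written down in time polynomial in these bounds.
\end{enumerate}
\end{lemma}

We call the triples in $\Theta(\Sigma)$ \emph{descriptions}, and say that $(\delta,D,T)$ is true at $x$ if $\delta$ is.

\begin{proof}
\emph{Step 1: uniform layers.}
Let $\alpha$ be a $\rho$-formula and $\lambda=\Di^+\alpha$. For a point $y$, put
$$\Lambda(y)=\{z\geq y\mid z\models\lambda\},\qquad U(y)=\up y\setminus\Lambda(y).$$
Then $U(y)$ is an upset. If $y\models\lambda$, then $C_y\se\Lambda(y)$ and $U(y)\se\Up y$. For $D=(B,B^\circ)$ and $T\se\Sigma$, let $\un(\alpha,D,T)$ be the formula
$$\lambda\wedge\Box^+\Big(\lambda\imp
\bigwedge_{\beta\in\Sigma}\big(\Di(\neg\lambda\wedge\beta)\big)^{\beta\in T}\wedge
\bigwedge_{b}\big(\Di^+(\lambda\wedge\hat b)\big)^{b\in B}\wedge
\bigwedge_{b}\big(\hat b\imp(\Di(\lambda\wedge\hat b))^{b\in B^\circ}\big)\Big),$$
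where $b$ ranges over all colours. It is true at $x$ iff $x\models\lambda$ and, for all $y\in\Lambda(x)$:
\begin{itemize}
\item[(U1)] $\Sigma[U(y)]=T$;
\item[(U2)] the set of colours in $\Lambda(y)$ is $B$;
\item[(U3)] $y$ has a successor of colour $c(y)$ in $\Lambda(y)$ iff $c(y)\in B^\circ$.
\end{itemize}
Suppose that $\alpha$ is true at $x$ and nowhere in $\Up x$. Then $\Lambda(y)=C_x$ and $U(y)=\Up x$ for all $y\in\Lambda(x)$. By (\ref{eq:loop}), $x\models\un(\alpha,D,T)$, where $D$ is the pattern of $C_x$ and $T=\Sigma[\Up x]$. Therefore:
\begin{equation}\label{eq:strict}
\text{if }x\models\alpha\wedge\neg\bigvee\nolimits_{D,T}\un(\alpha,D,T),\text{ then }\alpha\text{ is true at some }z>x .
\end{equation}

\emph{Step 2: the descriptions.}
For $T_0\se\Sigma$ and non-empty sets of colours $B_0,\dots,B_n$, define $\alpha_0,\dots,\alpha_{n+1}$ and $\gamma_0,\dots,\gamma_n$ by
$$\alpha_0=\bigwedge_{\beta\in\Sigma}(\Di^+\beta)^{\beta\in T_0},\qquad
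\gamma_j=\alpha_j\wedge\neg\bigvee_{D,T}\un(\alpha_j,D,T),\qquad
\alpha_{j+1}=\gamma_j\wedge\bigwedge_b\big(\Di^+(\gamma_j\wedge\hat b)\big)^{b\in B_j}.$$
These are Boolean combinations of formulas beginning with $\Di^+$, so their truth values are constant on clusters. Also, $\alpha_{j+1}$ implies $\gamma_j$, and $\gamma_j$ implies $\alpha_j$. Let $\Theta(\Sigma)$ consist, for all choices of $T_0,B_0,\dots,B_n$, of the triples of two kinds:
$$\big(\un(\alpha_j,D,T),\,D,\,T\big)\quad\text{for all }j\leq n,\ D,\ T;\qquad\qquad
\big(\alpha_{n+1},\,(B_n,B_n),\,T_0\big).$$
There are $2^{2^{O(n)}}$ choices of the parameters. Each of the $O(n)$ steps of the definition multiplies the length by at most $2^{2^{O(n)}}$. This gives (3).

To prove (1), take a point $x$ and let $T_0=\Sigma[\up x]$, so that $x\models\alpha_0$. Assume that $x\models\alpha_j$ and $j\leq n$. Either a description of the first kind is true at $x$, or $x\models\gamma_j$. In the latter case, let $B_j$ be the set of colours of the points of $\up x$ that satisfy $\gamma_j$. Then $x\models\alpha_{j+1}$. If the process does not stop earlier, it ends with $x\models\alpha_{n+1}$.

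\emph{Step 3: property (2) for the first kind.}
Let $x\models\un(\alpha,D,T)$ and $\clS=\clS_\Sigma(x,T)$. By (U1), $[U(y)]\in\clS$ for all $y\in\Lambda(x)$. We show by downward induction on $y\in\Lambda(x)$ that $(C_y,[\Up y])$ is a pair over $(D,\clS)$. Put $Z=\Lambda(x)\cap\Up y$.

If $Z=\emp$, then $\Lambda(y')=C_y$ and $U(y')=\Up y$ for all $y'\in C_y$. So $C_y$ has pattern $D$ by (U2) and (U3), and $[\Up y]\in\clS$.

Now let $Z\neq\emp$, and take $z\in Z$. For $y'\in C_y$ we have $c(y')\in B$. By (U2), $\Lambda(z)$ contains a point of colour $c(y')$. This point is strictly above $y'$, so $c(y')\in B^\circ$ by (U3). Hence $C_y$ is light for $D$. Next,
$$[\Up y]=[U(y)]\cup\bigcup_{z\in Z}[\up z].$$
Each $[\up z]$ is in $\Cl(D,\clS)$, by the induction hypothesis and Lemma~\ref{lem:cond}. So $[\Up y]\in\Cl(D,\clS)$ by (C2).

\emph{Step 4: property (2) for the second kind.}
Let $x\models\alpha_{n+1}$, $B=B_n$, $D=(B,B)$ and $\clS=\clS_\Sigma(x,T_0)$. For $j\leq n$, the set $B_j$ consists of the colours of the points of $\up x$ that satisfy $\gamma_j$. Since $\gamma_n$ implies $\gamma_j$, we have $B\se B_j$. Since $\gamma_n$ holds throughout $C_x$, the cluster $C_x$ is light for $D$. It remains to show that $[\Up x]\in\Cl(D,\clS)$.

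For $j\leq n+1$, let $m_j$ be the least cardinality of $[\up z]$, where $z\geq x$ and $z\models\alpha_j$. Then $0\leq m_0\leq\dots\leq m_{n+1}\leq n$, so $m_j=m_{j+1}$ for some $j\leq n$. Choose $z\geq x$ satisfying $\alpha_{j+1}$ such that $\Gamma=[\up z]$ has $m_j$ elements. For each $b\in B$ there is a point $y_b\geq z$ of colour $b$ that satisfies $\gamma_j$. By (\ref{eq:strict}), there is $z_b>y_b$ that satisfies $\alpha_j$. We have
$$[\up z_b]\se[\Up y_b]\se[\up y_b]\se\Gamma ,$$
and the first of these sets has at least $m_j$ elements. So all four are equal. Consequently, for $\Di\chi\in\Sub$, the formula $\Di\chi$ is true at $y_b$ iff $\chi\in\Gamma$.

Let $C$ be the cluster on $\{y_b\mid b\in B\}$ with the universal relation and the inherited valuation. It has pattern $D$ and no irreflexive points. By induction on $\chi\in\Sub$, we have $C,y_b\models_\Gamma\chi$ iff $\chi$ is true at $y_b$ in the original model. For the modal step, note that a formula of $\Sub$ true at some $y_{b'}$ belongs to $\Gamma$, so $C,y_b\models_\Gamma\Di\chi$ iff $\chi\in\Gamma$. It follows that $C\oplus\Gamma=\Gamma$.

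Fix $b\in B$. We have $\up z_b\se\Up x\se\up x$, and both $z_b$ and $x$ satisfy $\alpha_0$. So $\Sigma[\up z_b]=\Sigma[\Up x]=T_0$, and both $\Gamma$ and $[\Up x]$ are in $\clS$. By (C1), $\Gamma=C\oplus\Gamma\in\Cl(D,\clS)$. By (C2), $[\Up x]=\Gamma\cup[\Up x]\in\Cl(D,\clS)$.
\end{proof}

\section{Complexity}\label{sec:compl}

In this section we determine the complexity of interpolant existence for the logics $L_k$. We begin with the upper bounds.

\begin{theorem}\label{thm:upper}
Let $1\leq k\leq\omega$, and let $\vf,\psi,\rho,n$ be as in Section~\ref{sec:sums}.
\begin{enumerate}
\item Whether $\vf\imp\psi$ has a $\rho$-interpolant in $L_k$ can be decided in space $2^{O(n^2)}$.
\item If it has one, then a $\rho$-interpolant of length $2^{2^{O(n^2)}}$ can be computed in time $2^{2^{O(n^2)}}$.
\item If it has none, then it has a $\rho$-witness on $k$-frames with at most $2^{2^{O(n^2)}}$ points.
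\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sub:proof}. We first define a recursive test on families and show that a family passing the test is realized by covers of a single $\rho$-model. We then show that exponential recursion depth is enough.

\subsection{Joint satisfiability of conditions}

\begin{definition}\label{def:acc}
The empty family is the only \emph{$0$-accepted} family. A family $\clS$ is \emph{$(h+1)$-accepted} if for all $\Gamma\in\clS$ and $\chi\in\Gamma$ there are a pattern $D$ and an $h$-accepted family $\clS'$ such that:
\begin{itemize}
\item[(A1)] some member of $\Cl(D,\clS')$ contains $\chi$ and is included in $\Gamma$;
\item[(A2)] every $\Delta\in\clS$ includes some member of $\Cl(D,\clS')$.
\end{itemize}
\end{definition}

Informally, the model for $\Gamma$ needs a cone in which $\chi$ is satisfied, and the models for all other conditions have to imitate this cone.

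\begin{lemma}\label{lem:space}
Whether $\clS$ is $h$-accepted can be decided in space $(h+1)^22^{O(n)}$.
\end{lemma}
\begin{proof}
Evaluate Definition~\ref{def:acc} depth first, cycling through all $\Gamma,\chi,D,\clS'$. These data take $2^{O(n)}$ bits, and (A1), (A2) are checked using Lemma~\ref{lem:basic}(2). Each call also stores its value of $h$, and the recursion has depth $h$.
\end{proof}

Put $t_0=0$ and $t_{h+1}=n2^nE(t_h+2^n)$.

\begin{lemma}\label{lem:sound}
If $\clS$ is $h$-accepted, then there is a $\rho$-model $N$ such that every $\Delta\in\clS$ is $[M]$ for a cover $M$ of $N$ with at most $t_h$ points.
\end{lemma}
\begin{proof}
By induction on $h$; the case $h=0$ is trivial. Let $\clS$ be $(h+1)$-accepted. Let $I$ be the set of all $(\Gamma,\chi)$ with $\chi\in\Gamma\in\clS$, so that $|I|\leq n2^n$. For $i\in I$, take $D_i$ and $\clS'_i$ from Definition~\ref{def:acc}, and a $\rho$-model $N_i$ for $\clS'_i$ from the induction hypothesis. Let $N$ be the disjoint union of the models $D_i+N_i$.

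Fix $\Delta\in\clS$. By (A2) and Lemma~\ref{lem:cover}, each $D_i+N_i$ has a cover $M_i$ with $[M_i]\se\Delta$ and at most $E(t_h+2^n)$ points. If $i=(\Delta,\chi)$, then by (A1) we can also ensure that $\chi\in[M_i]$. The disjoint union $M$ of the $M_i$ is a cover of $N$, and $[M]=\Delta$. (If $I=\emp$, then $\Delta=\emp$ and both $M$ and $N$ are empty.)
\end{proof}

\subsection{The depth of the recursion}

The \emph{weight} of a family is
$$w(\clS)=\sum_{\Gamma\in\clS}2^{\,n|\Gamma|}.$$
Every family has weight at most $H=2^{n^2+n}$.

By recursion on $h$, we define a set $\Sigma_h$ of $\rho$-formulas and, for each $T\se\Sigma_h$, a family $\clA_h(T)$. Let $\Sigma_0=\emp$, and let $\clA_0(\emp)$ be the family of all conditions. Assume that $\Sigma_h$ and $\clA_h$ are defined. Consider a description $(\delta,D,T)\in\Theta(\Sigma_h)$, a condition $\Gamma$, and $\chi\in\Gamma$. We say that the description
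\begin{itemize}
\item \emph{fits $\Gamma$}, if $\Gamma$ includes some member of $\Cl(D,\clA_h(T))$;
\item \emph{fits $(\Gamma,\chi)$}, if some member of $\Cl\big(D,\{\Gamma'\in\clA_h(T)\mid\Gamma'\se\Gamma\setminus\{\chi\}\}\big)$ contains $\chi$ and is included in $\Gamma$.
\end{itemize}
Let $\out_\Gamma$ be the disjunction of the formulas $\delta$ of the descriptions that do not fit $\Gamma$. Let $\wit_{\Gamma,\chi}$ be the disjunction of the formulas $\delta$ of the descriptions that fit $(\Gamma,\chi)$. The set $\Sigma_{h+1}$ consists of all these formulas, so it has at most $(n+1)2^n$ elements. For $T'\se\Sigma_{h+1}$, put
$$\clA_{h+1}(T')=\{\Gamma\mid\out_\Gamma\notin T',\text{ and }\wit_{\Gamma,\chi}\in T'\text{ for all }\chi\in\Gamma\}.$$

\begin{lemma}\label{lem:depth}
For every $h$ and every model $M$:
\begin{enumerate}
\item $[M]\in\clA_h(\Sigma_h[M])$;
\item every family $\clS\se\clA_h(\Sigma_h[M])$ with $w(\clS)\leq h$ is $h$-accepted.
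\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $h$. For $h=0$, (1) is trivial, and (2) holds because only the empty family has weight $0$. Assume both statements for $h$ and for all models. Since upsets are models, (1) gives
\begin{equation}\label{eq:incl}
\clS_{\Sigma_h}(x,T)\se\clA_h(T)\quad\text{for all points }x\text{ and all }T\se\Sigma_h .
\end{equation}
Let $T'=\Sigma_{h+1}[M]$.

(1) Put $\Gamma=[M]$. Let a description $(\delta,D,T)\in\Theta(\Sigma_h)$ be true at $x\in M$. By Lemmas~\ref{lem:descr}(2) and~\ref{lem:cond},
\begin{equation}\label{eq:cone}
[\up x]\in\Cl(D,\clS_{\Sigma_h}(x,T)).
\end{equation}
Since $[\up x]\se\Gamma$, the description fits $\Gamma$ by (\ref{eq:incl}). Hence $\out_\Gamma$ is false everywhere in $M$.

For $\chi\in\Gamma$, choose $x\in M$ such that $\chi$ is true at $x$ and nowhere in $\Up x$. By Lemma~\ref{lem:descr}(1), some description $(\delta,D,T)$ is true at $x$. All members of $\clS_{\Sigma_h}(x,T)$ are included in $[\Up x]\se\Gamma\setminus\{\chi\}$. So the description fits $(\Gamma,\chi)$ by (\ref{eq:incl}) and (\ref{eq:cone}), and $\wit_{\Gamma,\chi}\in T'$. Thus $\Gamma\in\clA_{h+1}(T')$.

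(2) Let $\clS\se\clA_{h+1}(T')$, $w(\clS)\leq h+1$, and $\chi\in\Gamma\in\clS$. The formula $\wit_{\Gamma,\chi}$ is true at some $x\in M$. So a description $(\delta,D,T)$ that fits $(\Gamma,\chi)$ is true at $x$. It also fits every $\Delta\in\clS$, because $\out_\Delta$ is false at $x$. By Lemma~\ref{lem:basic}(1), for every $\Delta\in\clS\setminus\{\Gamma\}$ we can choose one condition $\Delta^*\in\clA_h(T)$ and a cluster $C_\Delta$ of pattern $D$ such that $\Delta^*\se C_\Delta\oplus\Delta^*\se\Delta$. Put
$$\clS'=\{\Gamma'\in\clA_h(T)\mid\Gamma'\se\Gamma\setminus\{\chi\}\}\ \cup\ \{\Delta^*\mid\Delta\in\clS\setminus\{\Gamma\}\}.$$
Then (A1) holds, since the description fits $(\Gamma,\chi)$. Property (A2) holds for $\Delta\neq\Gamma$ by (C1), and for $\Delta=\Gamma$ by (A1).

The first part of $\clS'$ has weight at most $2^{n-1}\cdot2^{n(|\Gamma|-1)}<2^{n|\Gamma|}$. The second part has weight at most $w(\clS\setminus\{\Gamma\})$. So $w(\clS')\leq w(\clS)-1\leq h$. By Lemmas~\ref{lem:descr}(2) and~\ref{lem:basic}(1), the family $\clS_{\Sigma_h}(x,T)$ is non-empty, so $T=\Sigma_h[U]$ for some model $U$. Since $\clS'\se\clA_h(T)$, the induction hypothesis for $U$ shows that $\clS'$ is $h$-accepted.
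\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sub:proof}

Consider the $\rho$-formula
$$\iota=\bigvee\big\{\delta\wedge\hat b\ \big|\ (\delta,D,T)\in\Theta(\Sigma_H)\text{ and }(D,\clA_H(T))\text{ supports }(b,\vf)\big\}.$$

\begin{proposition}\label{prop:crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $\vf\imp\psi$ has no $\rho$-interpolant in $L_k$;
\item[(b)] $\iota$ is not a $\rho$-interpolant for $\vf\imp\psi$ in $L_k$;
\item[(c)] for some pattern $D$, colour $b$ and $H$-accepted family $\clS$, both $(b,\vf)$ and $(b,\neg\psi)$ are supported by $(D,\clS)$;
\item[(d)] $\vf\imp\psi$ has a $\rho$-witness on $k$-frames with at most $E(t_H+2^n)$ points each.
\end{itemize}
\end{proposition}
\begin{proof}
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a) are clear.

(b)$\Rightarrow$(c). Let $(\delta,D,T)\in\Theta(\Sigma_H)$ be true at a point $x$. By Lemma~\ref{lem:descr}(2) and (\ref{eq:incl}), $(C_x,[\Up x])$ is a pair over $(D,\clA_H(T))$. By Lemma~\ref{lem:cond},
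\begin{equation}\label{eq:supp}
(D,\clA_H(T))\text{ supports }(c(x),\chi)\text{ for every }\chi\in\Sub\text{ true at }x .
\end{equation}
Together with Lemma~\ref{lem:descr}(1), this shows that $\vf\imp\iota\in L_k$. So (b) means that some point $x$ satisfies $\neg\psi$ and a disjunct $\delta\wedge\hat b$ of $\iota$. Let $(\delta,D,T)$ be the description that gives this disjunct, and let $\clS=\clA_H(T)$. Then $(D,\clS)$ supports $(b,\vf)$ by the definition of $\iota$, and it supports $(b,\neg\psi)$ by (\ref{eq:supp}). As in the proof of Lemma~\ref{lem:depth}, $T=\Sigma_H[U]$ for some model $U$. Since $w(\clS)\leq H$, the family $\clS$ is $H$-accepted by Lemma~\ref{lem:depth}(2).

(c)$\Rightarrow$(d). Take $N$ for $\clS$ from Lemma~\ref{lem:sound}. Lemma~\ref{lem:cover}(2) gives two covers of $D+N$, with $\vf$ and $\neg\psi$ true at points sent to $b$. These points are $\rho$-bisimilar.
\end{proof}

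\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Statement (c) can be checked by cycling through all $D,b,\clS$. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:space}, this takes space $(H+1)^22^{O(n)}=2^{O(n^2)}$. This proves (1).

Let $\ell_h$ bound the length of the formulas in $\Sigma_h$. By Lemma~\ref{lem:descr}(3), we can take $\ell_{h+1}+1=2^{2^{O(n)}}(\ell_h+1)$. So $\iota$ has length at most $2^{(H+1)2^{O(n)}}=2^{2^{O(n^2)}}$. Each test of fitting or support takes space $2^{O(n)}$, and hence time $2^{2^{O(n)}}$. Therefore $\iota$ can be computed in time $2^{2^{O(n^2)}}$. Now (2) follows from the equivalence of (a) and (b).

Finally, $t_H\leq2^{H\cdot2^{O(n)}}$, and (3) follows from (d).
\end{proof}

\subsection{ExpSpace-hardness}

Let $K$ be the two-point cluster with one irreflexive and one reflexive point. Let $\clH$ consist of the finite reflexive transitive trees $G$ with branching at most $2$, and of the frames $K+G$ for these trees. All frames in $\clH$ are $1$-frames.

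\begin{theorem}\label{thm:hard}
Let $L$ be a normal logic that contains $\wK$ and is valid in all frames in $\clH$. Then the interpolant existence problem for $L$ is $\EXPS$-hard under polynomial time reductions.
\end{theorem}

We use a succinct form of quantified Boolean formulas. An instance is a Boolean formula $\pi$ in variables $\bar q=(q_1,\dots,q_r)$. Among these variables, three $m$-tuples $\bar\imath_1,\bar\imath_2,\bar\imath_3$, read as numbers below $2^m$, and three single variables $\epsilon_1,\epsilon_2,\epsilon_3$ are distinguished. A triple $\big((i_1,a_1),(i_2,a_2),(i_3,a_3)\big)$ is \emph{forbidden} if $i_1\leq i_2\leq i_3$ and $\pi$ has a satisfying assignment with $\bar\imath_j=i_j$ and $\epsilon_j=a_j$ for $j=1,2,3$. Two players choose bits $u_0,\dots,u_{2^m-1}$ in this order, $\exists$ at the even positions and $\forall$ at the odd ones. Player $\exists$ wins if there is no forbidden triple with $u_{i_j}=a_j$ for $j=1,2,3$.

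\begin{lemma}\label{lem:game}
It is $\EXPS$-hard to decide whether $\exists$ has a winning strategy.
\end{lemma}
\begin{proof}
This is standard. By \cite{CKS}, $\EXPS$ equals alternating exponential time. So, for a fixed language in $\EXPS$, membership of a word $\omega$ can be written as $\exists y_1\forall y_2\dots Qy_t\,(V\text{ accepts }(\omega,\bar y))$, where the $y_i$ are bits, $t$ is exponential in $|\omega|$, and $V$ is a deterministic machine running in time polynomial in $t$. The Cook--Levin construction expresses acceptance as $\exists\bar z\,\eta$, where $\eta$ is a conjunction of clauses with three literals, not necessarily distinct. The variables are indexed by the cells of the computation table, and one can test in time polynomial in $|\omega|$ whether three given literals form a clause. Insert dummy variables so that the prefix alternates and has length $2^m$. A triple is to be forbidden if it is the falsifying assignment of a clause, listed in the order of the prefix. This property is computed by a circuit that can be constructed in polynomial time. Using auxiliary variables for its gates, we obtain $\pi$.
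\end{proof}

Given $\pi$, we construct $\vf$ and $\psi$ whose set of common variables is $\rho=\{e,v,c_1,\dots,c_m\}$. At a point where $e$ is false, the variables $c_l$ encode a position and $v$ encodes a bit. For an $m$-tuple $\bar\imath=(i^1,\dots,i^m)$ of variables or constants, put
$$\At(\bar\imath)=\neg e\wedge\bigwedge_{l\leq m}(c_l\leftrightarrow i^l),\qquad \At(\bar\imath,\epsilon)=\At(\bar\imath)\wedge(v\leftrightarrow\epsilon).$$
Let $\mathrm{next}$ and $\mathrm{odd}$ be Boolean formulas of polynomial length expressing, respectively, that $\bar\imath_2=\bar\imath_1+1$ and that $\bar\imath_2$ is odd. Let $\mu$ be the conjunction of
\begin{align}
&\Di\At(\bar0),\label{eq:m1}\\
&\Box\Big(\At(\bar\imath_1)\wedge\mathrm{next}\imp\Di\At(\bar\imath_2)\wedge\big(\mathrm{odd}\imp\Di\At(\bar\imath_2,\top)\wedge\Di\At(\bar\imath_2,\bot)\big)\Big),\label{eq:m2}\\
&\pi\imp\neg\Di\Big(\At(\bar\imath_1,\epsilon_1)\wedge\Di^+\big(\At(\bar\imath_2,\epsilon_2)\wedge\Di^+\At(\bar\imath_3,\epsilon_3)\big)\Big).\label{eq:m3}
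\end{align}
For $\bar a\in\{0,1\}^r$, let $\mu[\bar a]$ be the $\rho$-formula obtained by substituting the corresponding constants for $\bar q$. Each $\mu[\bar a]$ is responsible for at most one move and at most one forbidden triple. With new variables $d_0,\dots,d_r,s$, put
\begin{align*}
\vf&=e\wedge d_0\wedge\bigwedge_{l<r}\Box^+\Big(d_l\imp\Di(e\wedge d_{l+1}\wedge\Box^+q_{l+1})\wedge\Di(e\wedge d_{l+1}\wedge\Box^+\neg q_{l+1})\Big)\wedge\Box^+(d_r\imp\mu),\\
\theta&=s\wedge\neg\Di s\wedge\Box^+\Big(e\imp\Di^+s\wedge\neg v\wedge\bigwedge_{l\leq m}\neg c_l\Big),\qquad\qquad\psi=\neg\theta,\\
\kappa&=\bigwedge_{\bar a\in\{0,1\}^r}\Di^+(e\wedge\mu[\bar a]).
\end{align*}
The formulas $\vf$ and $\psi$ are computable from $\pi$ in polynomial time. The $\rho$-formula $\kappa$ is used only in the proof. We call a point an \emph{$i$-point} if it falsifies $e$ and its position is $i$; its \emph{bit} is the value of $v$.

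\begin{lemma}\label{lem:force}
The formula $\vf\imp\kappa$ is valid in all weakly transitive frames. If $\kappa\wedge\theta$ is true at a point $x$ of a weakly transitive model, then the following hold in $\up x$:
\begin{enumerate}
\item there is a $0$-point;
\item for $i<2^m-1$, every $i$-point has a successor that is an $(i+1)$-point, and if $i+1$ is odd, then it has such successors with both bits;
\item there is no chain $z_1\leq z_2\leq z_3$ such that $z_j$ is an $i_j$-point with bit $a_j$ and $((i_j,a_j))_{j=1,2,3}$ is forbidden.
\end{enumerate}
Consequently, in this case $\exists$ has a winning strategy.
\end{lemma}
\begin{proof}
Let $\vf$ be true at $x_0$, and let $\bar a\in\{0,1\}^r$. We find successively $x_0\leq x_1\leq\dots\leq x_r$ such that $x_l\models e\wedge d_l$ and, for $l\geq1$, the variable $q_l$ has its value from $\bar a$ throughout $\up x_l$. Then $x_r\models\mu$, and $\bar q$ has the value $\bar a$ throughout $\up x_r$. So $x_r\models e\wedge\mu[\bar a]$. This proves the first statement.

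Let $x\models\kappa\wedge\theta$. For each $\bar a$, choose $y_{\bar a}\geq x$ satisfying $e\wedge\mu[\bar a]$. Since $x\models s\wedge\neg\Di s$, the point $x$ is the only point of $\up x$ that satisfies $s$. Since $y_{\bar a}\models\Di^+s$, we get $y_{\bar a}\leq x$. If $z\geq x$ falsifies $e$, then $y_{\bar a}\leq z$ and $y_{\bar a}\neq z$. So $z$ is a successor of \emph{every} $y_{\bar a}$. Now (1), (2) and (3) follow from (\ref{eq:m1}), (\ref{eq:m2}) and (\ref{eq:m3}), respectively, by choosing a suitable $\bar a$ for each position and each forbidden triple.

Player $\exists$ maintains a chain $z_0\leq z_1\leq\cdots$ in $\up x$, where $z_i$ is an $i$-point with bit $u_i$. At an even position she takes any point provided by (1) or (2) and plays its bit. At an odd position she takes a point with the bit played by $\forall$. By (3), she wins.
\end{proof}

\begin{lemma}\label{lem:build}
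If $\exists$ has a winning strategy, then $\vf\imp\psi$ has a $\rho$-witness on frames in $\clH$.
\end{lemma}
\begin{proof}
Let $G$ be the set of non-empty initial segments of the plays that follow the strategy, ordered by the reflexive prefix relation. It is a tree with branching at most $2$. Interpret $\rho$ so that $u_0\dots u_i$ is an $i$-point with bit $u_i$.

The first model $M_1$ is a reflexive transitive tree. It consists of the binary strings of length at most $r$, ordered by the prefix relation, with a copy $G_{\bar a}$ of $G$ placed above each string $\bar a$ of length $r$. At the strings, $e$ is true and the other variables in $\rho$ are false. The variable $d_l$ is true exactly at the strings of length $l$. The variable $q_l$ is true exactly at and above the strings of length $l$ that end in $1$.

We check that $\vf$ is true at the root. The only non-obvious part is that $\mu$ holds at every string $\bar a$ of length $r$. On $\up\bar a$, the tuple $\bar q$ has the constant value $\bar a$. Formulas (\ref{eq:m1}) and (\ref{eq:m2}) hold by the definition of $G$. Formula (\ref{eq:m3}) holds because the positions do not decrease along a chain in $G$, and each chain lies on a play won by $\exists$.

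The second model is $M_2=K+G$. At both points of $K$, the variable $e$ is true and the other variables in $\rho$ are false. The variable $s$ is true only at the irreflexive point $x$ of $K$. Then $x\models\theta$.

Relate every string to both points of $K$, and every point of every $G_{\bar a}$ to its original in $G$. Related points have the same colour. Every string has a successor that is a string (itself), and has a full copy of $G$ among its successors. Every point of $K$ has a successor in $K$, and is related to all of $G$. Hence our relation is a $\rho$-bisimulation. It connects the root of $M_1$ with $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\exists$ has no winning strategy, then by Lemma~\ref{lem:force} the formula $\kappa$ is an interpolant for $\vf\imp\psi$ in $\wK$, and hence in $L$. If she has one, then by Lemma~\ref{lem:build} there is no interpolant in $L$. It remains to apply Lemma~\ref{lem:game} and the closure of $\EXPS$ under complement.
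\end{proof}

\subsection{Examples}

Every $L_k$ satisfies the assumptions of Theorem~\ref{thm:hard}. Taking $k=\omega$ and $k=1$ in Theorem~\ref{thm:upper}, we obtain the announced result.

\begin{corollary}\label{cor:main}
The interpolant existence problem is $\EXPS$-complete for $\wK$, for $\wKT$, and for every $L_k$ with $1\leq k\leq\omega$. In these logics, an interpolant can be computed in doubly exponential time whenever one exists.
\end{corollary}

Validity in $\wK$ and $\wKT$ is in $\mathrm{PSpace}$ \cite{Sums}. By the space hierarchy theorem, interpolant existence in these logics is strictly harder than validity, without any complexity-theoretic assumption.

The following example shows that Theorem~\ref{thm:upper}(3) cannot be improved to a singly exponential bound.

\begin{example}
Let $m\geq2$ and $P=2^{m-1}$. Forbid exactly the triples
$$\big((i,a),(i,a),(P+i-1,1-a)\big),\qquad i<P\text{ odd},\ a\in\{0,1\}.$$
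The corresponding $\vf$ and $\psi$ have length polynomial in $m$. Player $\exists$ wins by copying $u_i$ at position $P+i-1$, so there is no interpolant.

In any weakly transitive $\rho$-witness, the second model satisfies $\kappa\wedge\theta$ at some point $x$. By Lemma~\ref{lem:force}, for every choice of bits at the odd positions below $P$ there is a chain of $i$-points $z_0\leq\dots\leq z_{P-1}$ in $\up x$ with these bits. Suppose that two choices, differing at position $i$, lead to the same last point. Above that point there is a $(P+i-1)$-point. Its bit differs from the $i$-th bit of one of the two chains, contrary to Lemma~\ref{lem:force}(3). So the model has at least $2^{2^{m-2}}$ points.
\end{example}

\section{Variations}\label{sec:var}

Two related problems reduce to the existence of $\rho$-interpolants.

\subsection{Explicit definitions}

A variable $p$ is \emph{explicitly definable over $\rho$ under $\chi$} in $L$ if $\chi\imp(p\leftrightarrow\iota)\in L$ for some $\rho$-formula $\iota$.

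\begin{corollary}
For $1\leq k\leq\omega$, it is $\EXPS$-complete to decide, given $p,\rho,\chi$, whether $p$ is explicitly definable over $\rho$ under $\chi$ in $L_k$. If it is, a definition can be computed in doubly exponential time.
\end{corollary}
\begin{proof}
The required formulas $\iota$ are exactly the $\rho$-interpolants for $(\chi\wedge p)\imp(\chi\imp p)$. Variables of $\rho$ that do not occur in this implication can be discarded, by substituting $\bot$ for them. So the upper bounds follow from Theorem~\ref{thm:upper}.

For hardness, take $\vf$ and $\psi$ with common variables $\rho$ and a new variable $p$, and put $\chi=(p\wedge\vf)\vee(\neg p\wedge\neg\psi)$. Substituting $\top$ and $\bot$ for $p$, we see that the definitions of $p$ over $\rho$ under $\chi$ are exactly the interpolants for $\vf\imp\psi$. Now apply Theorem~\ref{thm:hard}.
\end{proof}

\subsection{Deductive interpolants}

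In extensions of $\wK$, a formula $\chi'$ is a global consequence of $\chi$ iff $\Box^+\chi\imp\chi'$ is a theorem. Accordingly, a \emph{deductive interpolant} for $\vf$ and $\psi$ in $L$ is a formula $\iota$ in their common variables such that $\Box^+\vf\imp\iota$ and $\Box^+\iota\imp\psi$ are in $L$.

\begin{corollary}
For $1\leq k\leq\omega$, the existence of a deductive interpolant in $L_k$ is decidable in $\EXPS$. If there is one, it can be computed in doubly exponential time.
\end{corollary}
\begin{proof}
Every interpolant for $\Box^+\vf\imp\psi$ is a deductive interpolant for $\vf$ and $\psi$. Conversely, if $\iota$ is a deductive interpolant, then $\Box^+\iota$ is an interpolant for $\Box^+\vf\imp\psi$, because $\leq$ is transitive. So Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

The decomposition of frames into sums of clusters decides satisfiability in $\wK$ in polynomial space \cite{Sums}. Applied to families of bisimilar models, it decides interpolant existence in exponential space and produces the interpolants. The additional exponential is unavoidable: one irreflexive point is enough to confine exponentially many requirements to a single cluster.

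The following questions are not settled here.
\begin{itemize}
\item Length of interpolants.

We have a doubly exponential upper bound, but no matching lower bound. In the instances used for Theorem~\ref{thm:hard}, the interpolant $\kappa$ has only exponential length.

\item Other classes of summands.

Step 4 in the proof of Lemma~\ref{lem:descr} uses reflexive clusters of unbounded size. Does the construction of interpolants extend to logics that bound the size of clusters?

\item Other classes of indices.

The proof of Lemma~\ref{lem:sound} uses disjoint unions freely. What is the complexity of interpolant existence for sums of weakly transitive clusters over directed orders, or over orders of bounded width?
\end{itemize}

\end{document}
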